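# The length of an arbitrary dust-free Λ-coalescent tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the total branch length for every dust-free Λ-coalescent, with no regularity assumption on Λ. An integral test decides whether the fluctuations are bounded. If they are, the centred length converges in law. If they are not, the length is asymptotically an explicit Poisson integral, and we obtain a necessary and sufficient condition for a limit law. This proves the fluctuation conjecture of Kersting and Wakolbinger and gives the fluctuations of the numbers of segregating sites and of alleles. We also settle their conjecture on the internal length: it is false in general, and true under a logarithmic moment condition that is optimal as a condition on Λ near 1.

## 1. Introduction

### 1.1 The problem and previous results

Let Λ be a finite measure on $[0,1]$. In the Λ-coalescent [16, 17], when there are $k$ blocks, any given $j\ge2$ of them merge at rate $\int p^{j-2}(1-p)^{k-j}\Lambda(dp)$. Start from $n$ singletons. Let $N_t$ be the number of blocks at time $t$, and let $\zeta$ be the time at which $N$ reaches 1. The tree length is
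$$\ell_n=\int_0^\zeta N_t\,dt.$$
It governs the number of mutations seen in a sample of size $n$.

If $\int p^{-1}\Lambda(dp)<\infty$, the limit law of $\ell_n/n$ is known (Möhle [15]). We assume throughout that Λ is **dust-free**, that is, $\int p^{-1}\Lambda(dp)=\infty$. Atoms at 0 and 1 are allowed. Write $\mu(k)$ for the rate of decrease of $N$ in state $k$. The best previous results are as follows.

* **First order.** Diehl and Kersting [6] proved $\ell_n\sim\int_2^n x\,dx/\mu(x)$ for all dust-free Λ, extending [3]. Laws of large numbers for the number of alleles are in [1, 3].
* **Limit laws.** These are known for Kingman's coalescent, the Bolthausen–Sznitman coalescent [8], Beta$(1,b)$-coalescents [9], and Beta$(2-\alpha,\alpha)$-coalescents (Kersting [10], after [5]; joint laws are in [4, 11]). In the last family the fluctuations become bounded when α exceeds the golden ratio. Kersting [10] expected an extension to regularly varying Λ, and Kersting and Wakolbinger [13, §2.3] stated a precise conjecture. I know of no fluctuation theorem or conjecture covering general dust-free Λ.
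* **Internal length and number of mergers.** A law of large numbers for the internal length is proved in special cases in [6] and conjectured for all dust-free Λ in [13, §2.2]. For the number of mergers, [6] proves one for coalescents that come down from infinity and leaves its further scope open.

### 1.2 Notation

Put $\Lambda_0=\Lambda(\{0\})$ and $\nu(dp)=p^{-2}\Lambda(dp)$ on $(0,1]$. Let Π be a Poisson measure with intensity $dt\,\nu(dp)$, and let $\tilde\Pi$ be its compensated version. At an atom $(t,p)$ of Π, each block is selected independently with probability $p$, and the selected blocks merge. In addition, each pair merges at rate $\Lambda_0$.

To treat alleles as well, we also delete each block at a rate $\vartheta\ge0$, until one block is left. The ordinary coalescent is the case $\vartheta=0$.

For $x\ge2$ define
$$\mu(x)=\vartheta x+\Lambda_0\frac{x(x-1)}2+\int\big(xp-1+(1-p)^x\big)\nu(dp),$$
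$$\kappa(x)=\frac{\mu(x)}x,\qquad g(x)=\frac{x-1}{\kappa(x)},\qquad m(dx)=\frac{dx}{\mu(x)}.$$
Roughly, $m(dx)$ is the time that $N$ spends in $dx$, and an atom of size $p$ arriving in state $x$ shortens the tree by $g(x)p$. Put
$$\Phi(z)=\Lambda_0z^2+\int(zp\wedge1)^2\nu(dp),\qquad H_n(b)=\int_2^n\Phi\big(g(x)/b\big)\,m(dx).$$
The centring constants are
$$c_n(b)=\int_2^n\frac{dx}{\kappa_b(x)},\qquad \kappa_b(x)=\kappa(x)-\eta\Big(\frac b{g(x)}\Big),\qquad \eta(u)=\int(p-u)_+\,\nu(dp).$$
Lemma 8 shows that $\kappa_b\ge\kappa/2$ wherever we use it.

The integral test is
$$H_\infty(1)=\int_2^\infty\frac{\Phi(g(x))}{\mu(x)}\,dx=\infty.\tag{D}$$
For $c\ge1$ we have $\Phi(z)\le\Phi(cz)\le c^2\Phi(z)$, so the finiteness of $H_\infty(b)$ does not depend on $b$. If $\Lambda_0>0$, then $g$ is bounded and $m$ is finite, so (D) fails.

Under (D), let $b_n$ be the unique solution of $H_n(b_n)=1$. Then $b_n\to\infty$. For $0\le t\le t_n:=m([2,n])$, define $v_t$ by $m([v_t,n])=t$, and put $w_t=g(v_t)/b_n$. Finally, let
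$$Z_n=Z_n'+Z_n''=\int_0^{t_n}\!\!\int(w_tp\wedge1)\,\tilde\Pi(dt,dp)+\int_0^{t_n}\!\!\int(w_tp-1)_+\,\Pi(dt,dp).$$
The integrands are deterministic, and $E(Z_n')^2=1$.

### 1.3 New results

**Theorem 1.** *Let Λ be any dust-free measure.*

*(a) If (D) holds, then*
$$W_n:=\frac{c_n(b_n)-\ell_n}{b_n}=Z_n+o_P(1)\,(1+|Z_n|).$$

*(b) If (D) fails, then $\ell_n-c_n(b)$ is tight for every sufficiently large fixed $b$. For $\vartheta=0$ it converges in distribution to an absolutely continuous law.*

Under (D), let $Q_n$ be the image of $m|_{[2,n]}\otimes\nu$ under $(x,p)\mapsto g(x)p/b_n$. Then $\pi_n(dy)=(y\wedge1)^2Q_n(dy)$ is a probability measure. For a probability measure π on $[0,\infty)$, let $\mathcal I(\pi)$ be the nondegenerate infinitely divisible law with characteristic function
$$s\mapsto\exp\int\frac{e^{isy}-1-is(y\wedge1)}{(y\wedge1)^2}\,\pi(dy),$$
where the integrand equals $-s^2/2$ at $y=0$. The law of $Z_n$ is $\mathcal I(\pi_n)$.

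**Theorem 2.** *Assume (D). Then no centring makes $\ell_n$ tight. Along any subsequence, the following are equivalent:*

1. *For some constants $A_n$ and $B_n>0$, the sequence $(\ell_n-A_n)/B_n$ has a nondegenerate limit law.*
2. *The measures $\pi_n$ converge weakly to a probability measure π on $[0,\infty)$.*

*In that case $W_n\Rightarrow\mathcal I(\pi)$.*

Let $\phi=(1+\sqrt5)/2$. For $1<\alpha<2$, let $\mathcal S_\alpha$ be the mean-zero, spectrally positive stable variable with $P(\mathcal S_\alpha>y)\sim y^{-\alpha}$.

**Corollary 3.** *Suppose that $\Lambda_0=0$ and $\nu((1/z,1])\sim z^\alpha L(z)$ as $z\to\infty$, where $1\le\alpha<2$ and $L$ is slowly varying.*

*(a) Condition (D) holds if $\alpha<\phi$ and fails if $\alpha>\phi$. Whenever (D) holds, $W_n$ has an α-stable limit.*

*(b) Let $1<\alpha<\phi$, and let $a_n=o(n)$ satisfy $L(n/a_n)a_n^{-\alpha}\sim\Gamma(2-\alpha)L(n)/n$. Then*
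$$\frac{\ell_n-\int_2^n x\,dx/\mu(x)}{a_nn^{1-\alpha}/L(n)}\ \Rightarrow\ -\frac{(\alpha-1)^{1+1/\alpha}}{(1+\alpha-\alpha^2)^{1/\alpha}\,\Gamma(2-\alpha)}\,\mathcal S_\alpha .$$

Part (b) with $\vartheta=0$ is the conjecture of [13, §2.3].

Now let mutations fall on the tree at rate $\theta>0$. Let $X_n$ be either the number of segregating sites, in which case we take $\vartheta=0$, or the number of alleles, in which case we take $\vartheta=\theta$. Write $c_n$ for the centring in the relevant part of Theorem 1.

**Corollary 4.** *For every dust-free Λ,*
$$X_n=\theta\ell_n+\sqrt{\theta c_n}\,\big(\mathcal N_n+o_P(1)\big),$$
*where $\mathcal N_n$ is asymptotically standard normal and independent of Π. In particular, $X_n$ is asymptotically normal if (D) fails. In the setting of Corollary 3, it is asymptotically α-stable for $\alpha<\sqrt2$ and asymptotically normal for $\alpha>\sqrt2$.*

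For the last result take $\vartheta=0$. Let $I_t$ be the number of non-singleton blocks. Let $\hat\ell_n=\int_0^\zeta I_t\,dt$ be the internal length, and let $\tau_n$ be the number of mergers. The total merger rate is
$$\lambda(x)=\Lambda_0\frac{x(x-1)}2+\int\big(1-(1-p)^x-xp(1-p)^{x-1}\big)\nu(dp).$$
Put
$$J(n)=\int_2^n\Big(\frac x{\mu(x)}-\frac n{\mu(n)}\Big)dx,\qquad J_\lambda(n)=\int_2^n\lambda\,dm.$$
The conjecture of [13, §2.2] is that $\hat\ell_n/J(n)\to1$ in probability for every dust-free Λ.

**Theorem 5.** *(a) If $\int|\log(1-p)|\,\Lambda(dp)<\infty$, or if $\int_2^\infty dx/\mu(x)<\infty$, then $\hat\ell_n/J(n)\to1$ and $\tau_n/J_\lambda(n)\to1$ in probability.*

*(b) Let $\Lambda^*$ be any finite measure on $(1/2,1]$ with $\int|\log(1-p)|\,\Lambda^*(dp)=\infty$. There is a dust-free Λ that agrees with $\Lambda^*$ on $(1/2,1]$ and for which both ratios tend to 0 in probability along a subsequence.*

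### 1.4 Method

The key idea comes from Kersting, Schweinsberg and Wakolbinger [11]. One approximates a functional of the tree, on the same probability space, by an integral against the driving Poisson measure, with the integrand evaluated along the deterministic path $v_t$. Their proof uses the scaling and the limiting jump law of the beta coalescent, and a general Λ has neither.

Two ingredients replace these. The first is the state-dependent correction $\kappa_b$ of the drift. The second is Lemma 8(ii), which shows that under (D) the noise from sampling the blocks is always negligible. We also use the decomposition of an additive functional into a Riemann sum and a martingale, as in [6, 13]. Poisson integrals for the block count of regularly varying coalescents appear in [14].

## 2. Preliminaries

Constants $C,c>0$ depend only on Λ and ϑ and may change from line to line. "Whp" means with probability tending to 1.

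We use [6, Lemma 1]. For $\vartheta=0$ and dust-free Λ, it states that:

* κ and λ are nondecreasing;
* $\kappa(x)/(x-1)$ and $\lambda(x)/(x(x-1))$ are nonincreasing;
* $\kappa(x)\to\infty$, $\lambda(x)/\kappa(x)\to\infty$, and $x^2\kappa'(x)\sim\lambda(x)$.

Also $\lambda\le\mu$. The assertions about κ alone remain true when ϑ is added. Hence $g$ is nondecreasing, and
$$0\le x\kappa'/\kappa\le2,\qquad 0\le xg'/g\le2,\qquad 0\le x\lambda'/\lambda\le3.\tag{1}$$
In particular, κ, $g$, μ and λ change by a bounded factor when their argument doubles.

Let $q(k,d)$ be the rate of the jump $k\to k-d$. Each pair of blocks merges at rate $\Lambda([0,1])$, so
$$\sum_dq(k,d)\,d=\mu(k),\qquad \sum_dq(k,d)\,(d/k)^2\le C.\tag{2}$$
Call a jump *large* if $d>k/2$, and *small* otherwise. By (2), large jumps occur at a bounded rate.

Let $B$ be binomial$(k,p)$ with $k\ge2$, and let $\Delta=(B-1)_+$. Then
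$$E(\Delta-kp)^2\le C\,E\Delta.\tag{3}$$
Indeed, if $kp\ge1$, the left side is at most $4kp$, while convexity in $p$ gives $E\Delta\ge kp(1-1/k)^k\ge kp/4$. If $kp\le1$, the left side is at most $2k^2p^2$, while $E\Delta\ge P(B=2)\ge ck^2p^2$.

Finally, put $\bar\eta(u)=\int_{p>u}p\,\nu(dp)$, so that $\eta\le\bar\eta$. The inequality $xp-1+(1-p)^x\le\min\{xp,\,x(x-1)p^2/2\}$ gives
$$\kappa(x)\le\vartheta+\tfrac12(x-1)\Lambda([0,u])+\bar\eta(u)\qquad(u>0).\tag{4}$$

**Lemma 6 (occupation bound).** *Let $n\ge4$. Suppose that $0\le\varphi(k)\le\varphi^*(x)$ whenever $k,x\in[2,n]$ and $x/2\le k\le2x$. Then*
$$E\int_0^\zeta\varphi(N_t)\,dt\le C\int_2^n\varphi^*\,dm.$$

*Proof.* The jumps made from states at most $2x$ have total size at most $2x$. Hence $E\int_0^\zeta\mu(N_t)1_{\{N_t\le2x\}}dt\le2x$. By (1), the expected time spent in $[x/2,2x]$ before ζ is therefore at most $Cx/\mu(x)$. Moreover,
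$$\varphi(k)\log2\le\int_2^n\varphi^*(x)1_{\{x/2\le k\le2x\}}\frac{dx}x.$$
Put $k=N_t$, integrate over $t$, and take expectations. ∎

The next argument is standard; compare [2, 12].

**Lemma 7 (small times).** *Let $T=T_n\le t_n$ satisfy $T\to0$ and $v_T\to\infty$. Then whp $\zeta>T$ and no large jump occurs by time $T$. Moreover, $\sup_{t\le T}|\log(N_t/v_t)|\to0$ in probability.*

*Proof.* Put $\delta_t=1-N_t/N_{t-}$. By (2), $E\sum_{t\le T}\delta_t^2\le CT$, which excludes large jumps whp. For $t\le T\wedge\zeta$,
$$\log\frac{N_t}{v_t}=\varepsilon_t-\int_0^t\big(\kappa(N_s)-\kappa(v_s)\big)ds,$$
where
$$\varepsilon_t=\Big(\int_0^t\kappa(N_s)ds-\sum_{s\le t}\delta_s\Big)+\sum_{s\le t}\big(\delta_s+\log(1-\delta_s)\big).$$
The first bracket is a martingale with variance at most $CT$. In the absence of large jumps, the last sum is at most $\sum\delta_s^2$ in absolute value. So $\sup|\varepsilon_t|\to0$ in probability.

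The difference $\kappa(N_s)-\kappa(v_s)$ has the sign of $\log(N_s/v_s)$. Going back from $t$ to the last zero or sign change of this logarithm gives $|\log(N_t/v_t)|\le2\sup|\varepsilon_s|$. Since $v_T\to\infty$, this also excludes $\zeta\le T$ whp. ∎

## 3. Deterministic estimates

Extend κ to $[1,2]$ by the value $\kappa(2)$, and put $G(x)=\int_1^xdy/\kappa(y)$. For $x\ge2$ we have $g(x)\le G(x)$ and, by concavity, $G(2x)\le3G(x)$.

**Lemma 8.** *The following hold as $b\to\infty$, uniformly over $4\le n\le\infty$ such that $H_n(b)\le1$.*

*(i) $\sup_{2\le x\le n}\bar\eta(b/g(x))/\kappa(x)\to0$. Thus $f=1/\kappa_b$ satisfies $f\kappa\to1$ uniformly on $[2,n]$. For large $b$, the function $f$ is locally Lipschitz there, with $|xf'(x)|\le Cf(x)$ almost everywhere.*

*(ii) $\int_2^n\kappa(x)^{-2}dx=o(b^2)$.*

*(iii) $\int_{\{g\le Kb\}}G\,dm=o(b)$ for each fixed $K$.*

*(iv) $m\{x\le n:g(x)\ge b/2\}\to0$.*

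*Proof.* (i) Put $u=b/g(x)$. If $u\ge1$, then $\bar\eta(u)=0$. Otherwise $x>\kappa(2)b$, so $x$ is large. Restricting the integral $H_n(b)$ to $[x/2,x]$ and using (1) gives
$$\nu((u,1])\le\Phi(1/u)\le C\kappa(x).$$
Hence $\bar\eta(u)\le C\delta\kappa(x)+\bar\eta(\delta)$ for every $\delta>0$. Since $\kappa\to\infty$, the first claim follows. The derivative bound follows from (1) and
$$x\frac d{dx}\eta\Big(\frac b{g(x)}\Big)=u\,\nu((u,1])\,\frac{xg'(x)}{g(x)}\in[0,2\bar\eta(u)]\qquad\text{a.e.}$$

(ii) It suffices to bound $S=\int_2^ng(x)^2x^{-2}dx$ uniformly over finite $n$. Fix $A\ge2$, and fix $y_0\ge2$ with $\kappa(y_0)\ge4\vartheta$. Let $Ay_0\le x\le n$ and $u=b/g(x)$.

By (i) and (1), $\bar\eta(u)\le\kappa(x/A)/4$ once $b$ is large, depending on $A$. Applying (4) at the point $x/A$ then gives
$$\Lambda([0,u])\ge1/g(x/A).$$
We also have $\Phi(1/u)\ge u^{-2}\Lambda([0,u])$ and $m(dx)\ge g(x)x^{-2}dx$. So $H_n(b)\le1$ implies
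$$\int_{Ay_0}^n\frac{g(x)^3}{g(x/A)}\frac{dx}{x^2}\le b^2.$$
On the other hand, a change of variables gives
$$\int_{Ay_0}^ng(x/A)^2\frac{dx}{x^2}\le\frac SA.$$
(Both integrals are read as 0 if $n<Ay_0$.) Hölder's inequality with exponents $3/2$ and $3$ yields
$$S\le C_A+b^{4/3}(S/A)^{1/3},$$
where $C_A$ accounts for $x\le Ay_0$. Hence $\limsup S/b^2\le A^{-1/2}$, and $A$ is arbitrary.

(iii) We may take $K=1$. If $g(x)\le b$, then $1/\kappa(x)\le2b/x$. So for $y\ge1$,
$$m\{x\ge y\vee2:g(x)\le b\}\le\int_y^\infty\kappa(y)^{-1/2}\Big(\frac{2b}x\Big)^{1/2}\frac{dx}x\le C\Big(\frac b{y\kappa(y)}\Big)^{1/2}.$$
The set on the left is empty unless $1/\kappa(y)\le2b/y$. Fubini's theorem and the substitution $y=bs$ give
$$\frac1b\int_{\{g\le b\}}G\,dm\le C\int_{1/b}^\infty\min\Big\{\frac1{\kappa(bs)},\frac2s\Big\}^{3/2}s^{-1/2}\,ds.$$
The right side tends to 0 by dominated convergence.

(iv) By (iii) and $g\le G$, we have $m\{b/2\le g\le Kb\}\to0$ for each $K$. Also $m\{x\le n:g(x)>Kb\}\le1/\Phi(K)$, and $\Phi(K)\to\infty$ because Λ is dust-free. ∎

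Since $\Phi(z)\le Cz^2$, part (iii) shows that under (D),
$$\int_{\{g\le Kb_n\}}\Phi(g/b_n)\,dm\to0\quad\text{for every }K.\tag{5}$$
As $H_n(b_n)=1$, it follows that $g(n)/b_n\to\infty$.

## 4. Proof of Theorem 1

### 4.1 An exact decomposition

Take $b$ large with $H_n(b)\le1$, so that $1/\kappa\le f\le2/\kappa$. Extend $f$ to $[1,2]$ by the value $f(2)=1/\kappa(2)$, and put $F(x)=\int_1^xf$. Then $F\le2G$ and $F(n)=c_n(b)+1/\kappa(2)$.

Let $p_t=p$ if $(t,p)$ is an atom of Π, and let $p_t=0$ at all other times. For $t\le\zeta$ put
$$\Delta_t=N_{t-}-N_t,\qquad \xi_t=\Delta_t-N_{t-}p_t,$$
$$\gamma_t=\frac{g(N_{t-})}b,\qquad \rho_t=\frac{N_{t-}f(N_{t-})}{g(N_{t-})}\in[1,4].$$
For a stopping time $\sigma\le\zeta$, define $R_\sigma$ and $M_\sigma$ by
$$F(n)-F(N_\sigma)=\sum_{t\le\sigma}f(N_{t-})\Delta_t+R_\sigma,$$
$$\sum_{t\le\sigma}f(N_{t-})\Delta_t=\int_0^\sigma(f\mu)(N_t)\,dt+b\int_0^\sigma\!\!\int\rho_t\gamma_tp\,d\tilde\Pi+M_\sigma.$$
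The process $M$ is a purely discontinuous square-integrable martingale with jumps $f(N_{t-})\xi_t$. The jumps of $N$ not caused by Π have $\xi_t=1$ and total rate at most $\mu(N_{t-})$. Together with (3), this gives
$$EM_\sigma^2=E\sum_{t\le\sigma}f(N_{t-})^2\xi_t^2\le C\,E\int_0^\sigma\frac{\mu(N_t)}{\kappa(N_t)^2}\,dt.\tag{6}$$

The definition of $\kappa_b$ says that
$$(f\mu)(N_{t-})=N_{t-}+b\rho_t\int(\gamma_tp-1)_+\,\nu(dp).$$
Splitting $y=(y\wedge1)+(y-1)_+$, we obtain
$$F(n)-F(N_\sigma)-\int_0^\sigma N_t\,dt=bY_\sigma+M_\sigma+R_\sigma,\tag{7}$$
where
$$Y_\sigma=\int_0^\sigma\!\!\int\rho_t(\gamma_tp\wedge1)\,d\tilde\Pi+\int_0^\sigma\!\!\int\rho_t(\gamma_tp-1)_+\,d\Pi.$$

A jump $k\to k-d$ contributes $F(k)-F(k-d)-f(k)d$ to $R$. By Lemma 8(i) and $F(k)+kf(k)\le CG(k)$, the absolute value of this contribution is at most
$$Cg(k)(d/k)^2\ \text{ for a small jump},\qquad CG(k)(d/k)^2\ \text{ for any jump}.\tag{8}$$

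### 4.2 Proof of (a)

Take $b=b_n$ and $\sigma=\zeta$. Let $T=m\{x\le n:g(x)\ge b/2\}$. Then $T\to0$ by Lemma 8(iv). For large $n$ we have $g(v_T)=b/2$, so $v_T\to\infty$. Lemmas 7 and 8(i), together with (1), give
$$\sup_{t\le T}\big(|\rho_t-1|+|\gamma_t/w_t-1|\big)\to0\ \text{ in probability},\qquad g(N_T)\le b\ \text{ whp}.\tag{9}$$
Also $p^*:=\sup_{t\le T}p_t\to0$ in probability, since $E\sum_{t\le T}p_t^2\le CT$.

Put
$$V_n=\sum_{t\le t_n}w_tp_t1_{\{w_tp_t>1/2\}}.$$
The number of nonzero terms has mean at most $4H_n(b)=4$. Hence $V_n\le Z_n''+O_P(1)\le|Z_n|+O_P(1)$. It therefore suffices to show that $W_n-Z_n=o_P(1)(1+V_n)$. We treat the three terms of (7) in turn.

*The term $M$.* By (6), Lemma 6 and Lemma 8(ii), $EM_\zeta^2=o(b^2)$.

*The term $Y$.* First consider times after $T$. On the event $\{g(N_T)\le b\}$, neither $Y$ nor $Z_n$ has an uncompensated contribution there. On this event we may insert $1_{\{\gamma_t\le1\}}$ into the compensated part of $Y$ after $T$. By Lemmas 6 and 8(iii), its variance is then at most
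$$C\,E\int_0^\zeta\gamma_t^21_{\{\gamma_t\le1\}}dt\le\frac Cb\int_{\{g\le4b\}}g\,dm\to0.$$
The corresponding part of $Z_n$ has vanishing variance by (5).

Now consider $[0,T]$. Fix $\delta\in(0,1)$, and stop the integrals when the first expression in (9) would exceed δ. Whp this changes nothing. Before stopping,
$$|\rho_t(\gamma_tp\wedge1)-(w_tp\wedge1)|\le3\delta\,(w_tp\wedge1),$$
$$|\rho_t(\gamma_tp-1)_+-(w_tp-1)_+|\le3\delta\,w_tp\,1_{\{w_tp>1/2\}}.$$
So the compensated integrals differ by a centred variable of variance at most $9\delta^2$, and the uncompensated integrals differ by at most $3\delta V_n$. Since δ is arbitrary, $Y_\zeta-Z_n=o_P(1)(1+V_n)$.

*The term $R$.* Fix $K\ge1$. By (2), (8) and Lemma 6, the jumps from states with $g(k)\le Kb$ have expected total absolute contribution at most
$$C\int_{\{g\le4Kb\}}G\,dm=o(b).$$
Whp all other jumps occur by time $T$ and are small. Such a jump from state $k$ contributes at most $Cg(k)(p_t^2+\xi_t^2/k^2)$.

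For these states, $g(k)/k^2\le f(k)^2/g(k)\le f(k)^2/b$. So the terms containing $\xi_t^2$ sum to $o_P(b)$, by (6) and the bound on $EM_\zeta^2$.

For the remaining terms we have $\gamma_t>K$, and whp $\gamma_t\le2w_t$ on $[0,T]$. Hence
$$\frac{g(N_{t-})p_t^2}b=\gamma_tp_t^2\le\frac4K(w_tp_t\wedge1)^2+2p^*\,w_tp_t1_{\{w_tp_t>1/2\}}.$$
Summed over $t$, the first term has mean at most $4/K$, and the second is at most $2p^*V_n$. Letting $n\to\infty$ and then $K\to\infty$ gives $R_\zeta/b=o_P(1)(1+V_n)$.

Dividing (7) by $b$ proves (a). ∎

### 4.3 Proof of (b)

By dominated convergence, $H_\infty(b)\le1$ for all large $b$. Fix a large $b$. The integrals
$$\int_2^\infty\Phi(g/b)\,dm,\qquad \int_2^\infty dm,\qquad \int_2^\infty\kappa^{-2}dx,\qquad \int_2^\infty g\,dm$$
are all finite. For the second, use $g\ge g(2)$. The third is finite by Lemma 8(ii), and it dominates the fourth.

Apply (7) with $\sigma=\sigma_j=\inf\{t:N_t\le j\}$. By Lemma 6 and (6), the quantities
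$$E\int_0^\sigma\Phi(\gamma_t)dt,\qquad E\sigma,\qquad EM_\sigma^2,\qquad E\int_0^\sigma g(N_t)dt$$
are at most $C$ times the tails of these integrals beyond $j/2$. So they tend to 0 as $j\to\infty$, uniformly in $n$.

Up to constants, the first quantity bounds both the variance of the compensated part of $Y_\sigma$ and the probability that its other part is nonzero. The second bounds the probability of a large jump by time σ. By (8), the fourth bounds the mean absolute contribution of small jumps to $R_\sigma$. Therefore
$$\ell_n-F(n)=U_{n,j}+\varepsilon_{n,j},\qquad U_{n,j}=\int_{\sigma_j}^\zeta N_t\,dt-F(N_{\sigma_j}),$$
where $\varepsilon_{n,j}\to0$ in probability as $j\to\infty$, uniformly in $n$. For fixed $j$, the sequence $U_{n,j}$ is tight by the strong Markov property. This proves tightness.

Let $\vartheta=0$, and realise all the $n$-coalescents as restrictions of one coalescent on $\mathbb N$. Since $\sup_nE\sigma_j\to0$, it has finitely many blocks at every positive time. Almost surely there is a positive time at which it has more than $j$ blocks, and for large $n$ all these blocks meet $\{1,\dots,n\}$. Thus $U_{n,j}$ is eventually constant in $n$. It follows that $\ell_n-F(n)$ is Cauchy in probability.

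The last holding interval contributes $k_n\mathcal E_n/\lambda(k_n)$ to $\ell_n$, where $k_n=N_{\zeta-}$. Here $\mathcal E_n$ is standard exponential and independent of the jump chain and the other holding times. The pair $(k_n,\mathcal E_n)$ is eventually constant. So the limit has the form $X+k\mathcal E/\lambda(k)$, with $\mathcal E$ exponential and independent of $(X,k)$. Its law is absolutely continuous. ∎

## 5. Limit laws

### 5.1 Proof of Theorem 2

If $\pi_n\Rightarrow\pi$, then $Z_n\Rightarrow\mathcal I(\pi)$, because the integrand in the characteristic exponent is bounded and continuous. Theorem 1 then gives $W_n\Rightarrow\mathcal I(\pi)$. The other assertions need two observations.

*First observation.* For $g(2)/b_n\le y'<y$,
$$Q_n([y,2y])\,\log(y/y')\le4\,Q_n([y',y]).\tag{10}$$
To prove this, let $g(2)\le u'<u\le g(n)$, and let $x_u$ be the first point with $g(x_u)=u$. Then
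$$m\{u\le g\le2u\}\le\int_{x_u}^\infty\frac{2u\,dx}{x(x-1)}\le\frac2{\kappa(x_u)}.$$
By (1),
$$m\{x\le n:u'\le g(x)\le u\}\ge\frac{\log(x_u/x_{u'})}{\kappa(x_u)}\ge\frac{\log(u/u')}{2\kappa(x_u)}.$$
Take $u=yb_n/p$ and $u'=y'b_n/p$, and integrate against $\nu(dp)$. The values of $p$ with $u>g(n)$ contribute nothing to the left side of (10), so (10) follows.

In particular, $Q_n([y,2y])\le4/\log y$ for $y>1$ and large $n$.

*Second observation.* We have $P(Z_n''=0)\ge e^{-1}$ and $P(|Z_n'|>2)\le1/4$. Hence
$$\liminf_n P(|W_n|\le3)>0.\tag{11}$$
Suppose that $W_n-s_n$ is tight for some constants $s_n$. By (11), the $s_n$ are bounded. Since $|Z_n|\le2|W_n|+1$ whp, the sequences $Z_n$ and $Z_n''$ are tight. The inequality
$$P(Z_n''>K-1)\ge1-e^{-Q_n((K,\infty))}\qquad(K\ge1)\tag{12}$$
then shows that $(\pi_n)$ is tight. So every limit point of $W_n$ is some $\mathcal I(\pi)$, and is nondegenerate. Since $b_n\to\infty$, no centring makes $\ell_n$ tight.

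*Proof that 1 implies 2.* Put $\beta_n=B_n/b_n$. For suitable $s_n$, the sequence $(W_n-s_n)/\beta_n$ has a nondegenerate limit.

Suppose that $\beta_n\to\infty$ along a further subsequence. By (11), $s_n/\beta_n$ is bounded. So $W_n/\beta_n$ and $Z_n''/\beta_n$ are tight, and (12) gives
$$\lim_{K\to\infty}\limsup_nQ_n((K\beta_n,\infty))=0.$$
By the first observation, $Q_n([\varepsilon\beta_n,K\beta_n])\to0$ for all $0<\varepsilon<K$. Hence $Q_n((\varepsilon\beta_n,\infty))\to0$. The number of terms in $Z_n''$ has mean at most 1, so $Z_n''/\beta_n\to0$ in probability. Then $W_n/\beta_n\to0$ as well, contradicting nondegeneracy.

Thus $\beta_n$ is bounded, and the second observation shows that $(\pi_n)$ is tight. Let π and π′ be two limit points. By convergence of types, after possibly exchanging them, $\mathcal I(\pi')$ is the image of $\mathcal I(\pi)$ under an affine map of slope $c\ge1$.

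If $\sigma^2$ and $Q$ are the Gaussian variance and Lévy measure of $\mathcal I(\pi)$, then
$$\sigma^2+\int(y\wedge1)^2dQ=1=c^2\sigma^2+\int(cy\wedge1)^2dQ.$$
If $c>1$, this forces $\pi([0,1))=0$. Along the subsequence converging to π we then have $Q_n([1/4,1/2])\to0$. Iterating (10) gives $Q_n([2^{i-1},2^i])\to0$ for every $i\ge0$, which contradicts $\pi([1,\infty))=1$. So $c=1$, and $\pi=\pi'$ by uniqueness in the Lévy–Khintchine formula. ∎

### 5.2 Proof of Corollary 3

By [6, Lemma 2], κ is regularly varying with index $\alpha-1$, and for $\alpha>1$,
$$\kappa(x)\sim\frac{\Gamma(2-\alpha)}{\alpha-1}x^{\alpha-1}L(x).$$
Karamata's theorem gives $\Phi(z)\sim\frac2{2-\alpha}z^\alpha L(z)$. For $\alpha>1$ it also gives $z\eta(1/z)\sim z^\alpha L(z)/(\alpha-1)$.

(a) The integrand in (D) is regularly varying with index $\alpha-\alpha^2$, which equals $-1$ at $\alpha=\phi$. This proves the first claim.

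Assume (D). For fixed $y>0$, the ratio $\nu\{p:zp>y\}/\Phi(z)$ is bounded in $z$ and tends to $(1-\alpha/2)y^{-\alpha}$ as $z\to\infty$. By (5),
$$Q_n((y,\infty))\to(1-\alpha/2)y^{-\alpha}=:Q((y,\infty)).$$
The measure $\pi(dy)=(y\wedge1)^2Q(dy)$ has total mass 1. Hence $\pi_n\Rightarrow\pi$, and $\mathcal I(\pi)$ is α-stable.

(b) Write $z(x)=g(x)/b_n$. By (5) and Lemma 8(i),
$$\frac1{b_n}\Big(c_n(b_n)-\int_2^n\frac{dx}{\kappa(x)}\Big)=\int_2^n\frac{xf(x)}{g(x)}\,z\,\eta(1/z)\,dm\to\frac{1-\alpha/2}{\alpha-1}.$$
The limit equals $\int(y-1)_+dQ$, the mean of $\mathcal I(\pi)$. Therefore
$$\frac1{b_n}\Big(\ell_n-\int_2^n\frac{x\,dx}{\mu(x)}\Big)\Rightarrow-(1-\alpha/2)^{1/\alpha}\mathcal S_\alpha.$$

It remains to identify $b_n$. Put $z_n=g(n)/b_n$, which tends to infinity. Then
$$1=H_n(b_n)=\frac{\Phi(z_n)}{\kappa(n)}\int_{2/n}^1\frac{\Phi\big(z_n\,g(sn)/g(n)\big)}{\Phi(z_n)}\,\frac{\mu(n)}{\mu(sn)}\,ds.$$
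The integrand tends to $s^{\alpha-\alpha^2}$. By Potter's bounds, and because $\Phi(z)=\Lambda([0,1])z^2$ for $z\le1$, it is at most $C_\varepsilon s^{\alpha-\alpha^2-\varepsilon}$. So for $1\le\alpha<\phi$,
$$\Phi(z_n)\sim(1+\alpha-\alpha^2)\,\kappa(n).\tag{13}$$
The hypothesis on $a_n$ says that $(1-\alpha/2)\Phi(n/a_n)\sim(\alpha-1)\kappa(n)$. Comparing this with (13) gives
$$(1-\alpha/2)^{1/\alpha}\,b_n\sim\Big(\frac{\alpha-1}{1+\alpha-\alpha^2}\Big)^{1/\alpha}\frac{a_n}{\kappa(n)}.$$
Inserting the asymptotics of κ proves (b). ∎

### 5.3 Proof of Corollary 4

Let $\mathcal P$ be a unit-rate Poisson process independent of Π and of the other merger randomness. The number of segregating sites can be realised as $\mathcal P(\theta\ell_n)$.

Alleles correspond to the blocks removed from the coalescent with deletion rate θ, together with the last block [7]. Construct that process by deleting a uniformly chosen block whenever $\mathcal P(\theta\int_0^tN_s\,ds)$ jumps. The number of alleles is then $1+\mathcal P(\theta\ell_n)$.

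We have $c_n\to\infty$, since $\kappa(x)\le Cx$. We claim that $\ell_n/c_n\to1$ in probability. This is clear if (D) fails. Under (D), all terms of $V_n$ come from times $t\le T$, so $b_nV_n\le g(n)\,p^*\,O_P(1)$. Since $|Z_n|\le|Z_n'|+V_n$ and $b_n=o(g(n))$, Theorem 1 gives $\ell_n-c_n=o_P(g(n))$. Finally, $g(n)\le G(n)\le c_n+C$, which proves the claim.

Kolmogorov's maximal inequality now yields
$$\mathcal P(\theta\ell_n)-\theta\ell_n=\mathcal P(\theta c_n)-\theta c_n+o_P(\sqrt{c_n}).$$
This is the asserted expansion, with $\mathcal N_n=(\mathcal P(\theta c_n)-\theta c_n)/\sqrt{\theta c_n}$.

In the setting of Corollary 3, $c_n=n^{2-\alpha+o(1)}$. For $\alpha<\phi$, (13) gives $b_n=n^{1+1/\alpha-\alpha+o(1)}$. For $\alpha=\phi$ under (D), Potter's bounds give $b_n\le CH_n(1)=n^{o(1)}$. Comparing $b_n$ with $\sqrt{c_n}$ gives the threshold $\sqrt2$. ∎

## 6. Proof of Theorem 5

In this section $\vartheta=0$. Put $r=\lambda/\kappa$. Let φ denote either λ or $r$, and put $J_\varphi(x)=\int_2^{x\vee2}\varphi\,dm$. We first check that
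$$\varphi(x)\to\infty,\qquad \varphi(y)\le C\varphi(x)\ \text{ for }y\le x,\qquad J_\varphi(n)\to\infty,\qquad J_r(n)\sim J(n).\tag{14}$$

The first claim, and the second for $\varphi=\lambda$, are in Section 2. For $\varphi=r$, the bound $s^2\kappa'(s)\le C\lambda(s)$ gives $\kappa(x)\le\kappa(y)+C\lambda(x)/y$. Since $r(y)\le y$, it follows that
$$\frac1{r(x)}\le\frac1{r(y)}+\frac Cy\le\frac C{r(y)}.$$
Next, $J(n)\uparrow\int_2^\infty dx/\kappa(x)=\infty$. Integration by parts gives $J(n)=\int_2^n(x-2)\kappa'\kappa^{-2}dx$, and this integrand is asymptotic to $r/\mu$. So $J_r\sim J$. Finally, $J_\lambda\ge\kappa(2)J_r$.

Lemma 6 and (14) imply that, for every bounded function ε with $\varepsilon(k)\to0$,
$$E\int_0^\zeta\varphi(N_t)dt\le CJ_\varphi(n),\qquad E\int_0^\zeta|\varepsilon(N_t)|\,\varphi(N_t)dt=o(J_\varphi(n)).\tag{15}$$

**Lemma 9.** *Under either hypothesis of Theorem 5(a), $\int_0^\zeta\varphi(N_t)dt\,/J_\varphi(n)\to1$ in probability.*

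*Proof.* As in Section 4.1, write
$$J_\varphi(n)=\int_0^\zeta\varphi(N_t)dt+M+R.$$
Here $M$ is the compensated sum of $(\varphi/\mu)(N_{t-})\Delta_t$, and $R$ is the sum of the Taylor remainders.

For $2\le x\le n$, integrating $\varphi\,dm$ over $[x/2,2x]\cap[2,n]$ shows that $\varphi(x)/\kappa(x)\le CJ_\varphi(n)$. So by (2) and (15),
$$EM^2\le C\,E\int_0^\zeta(\varphi/\kappa)^2(N_t)dt=o(J_\varphi(n)^2).$$

By (1), the remainder of a jump $k\to k-d$ is at most
$$C\frac{\varphi(k)}{\kappa(k)}\Big(\frac dk\Big)^2+\big(J_\varphi(k)-J_\varphi(k-d)\big)1_{\{d>k/2\}}$$
in absolute value. By (2) and (15), it remains to prove that
$$D(k):=\sum_{d>k/2}q(k,d)\big(J_\varphi(k)-J_\varphi(k-d)\big)=o(\varphi(k)).$$

If $m$ is finite, then $D(k)\le CJ_\varphi(k)$, and $J_\varphi(k)/\varphi(k)\to0$ by (14) and dominated convergence.

Now assume the logarithmic moment. Let $Y=1+\mathrm{Bin}(k-2,1-p)$. Then
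$$q(k,d)=\frac{k(k-1)}{d(d+1)}\int P(Y=k-d)\,\Lambda(dp).$$
The prefactor is at most 4 when $d>k/2$. So by (14),
$$\frac{D(k)}{\varphi(k)}\le C\int E\Big[\frac{\log(k/Y)}{\kappa(Y)}\Big]\Lambda(dp).$$
For $p<1$ we have
$$E[k/Y]\le\frac k{(k-1)(1-p)}\le\frac2{1-p}.$$
For each fixed $p<1$, the variable $\log(k/Y)$ is therefore bounded in $L^2$, while $\kappa(Y)\to\infty$ in probability. So the inner expectation tends to 0. By Jensen's inequality it is at most $C\log(2/(1-p))$, and dominated convergence completes the proof. ∎

**Lemma 10.** *For every dust-free Λ, $\ \hat\ell_n=\int_0^\zeta r(N_t)\,dt+o_P(J(n))$.*

*Proof.* Put $h(k)=1/\kappa(k)$ for $k\ge2$, and $h(1)=g(1)=0$. Thus $g(k)=(k-1)h(k)$ for all $k\ge1$. The process $U_t=I_th(N_t)$ vanishes at times 0 and ζ.

Suppose that a jump of size $d$ occurs in the state $(N,I)=(k,i)$. The number $B$ of non-singletons among the merging blocks is hypergeometric with mean $i(d+1)/k$, and
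$$\Delta U=(i-B+1)h(k-d)-ih(k).$$
Averaging over $B$ gives
$$E\,\Delta U=h(k-d)-\frac ik\big(g(k)-g(k-d)+h(k)\big).$$

*The drift.* For small jumps, $|h(k-d)-h(k)|\le Ch(k)d/k$. Large jumps have bounded rate, and $h$ is bounded. Hence
$$\sum_dq(k,d)h(k-d)=r(k)+O(1).$$
From $x^2\kappa'\sim\lambda\le\mu$ we get $g'=\kappa^{-1}(1-\lambda/\mu+o(1))$. With (1), this gives, as $k\to\infty$ and uniformly in $d$,
$$g(k)-g(k-d)=\frac d{\kappa(k)}\Big(1-\frac{\lambda(k)}{\mu(k)}+o(1)+O\Big(\frac dk\Big)\Big).$$
For large jumps this holds simply because $0\le g(k)-g(k-d)\le2d/\kappa(k)$. Summing with (2),
$$\sum_dq(k,d)\big(g(k)-g(k-d)+h(k)\big)=k+o(k).$$
The drift of $U$ is therefore
$$(1+\varepsilon_1(k))\,r(k)-(1+\varepsilon_2(k))\,i,$$
where $\varepsilon_1$ and $\varepsilon_2$ are bounded and tend to 0.

The drift integrated up to ζ has mean zero. The expected time spent in any fixed finite set of states is bounded uniformly in $n$. So (15) gives $E\hat\ell_n=O(J(n))$. Consequently, for every bounded ε tending to 0,
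$$E\int_0^\zeta|\varepsilon(N_t)|\,\big(r(N_t)+I_t\big)dt=o(J(n)).\tag{16}$$
Optional stopping also gives $P(\sup_tU_t\ge x)\le CJ(n)/x$ for large $n$. By (16), it remains to show that the martingale part of $U$ at time ζ is $o_P(J(n))$.

*Large jumps.* For such a jump,
$$E|\Delta U|\le h(k-d)+\frac ikg(k-d)+ih(k)\le C+2ih(k).$$
These jumps have bounded rate, $r\to\infty$, and $h\to0$. By (16), their compensated sum is $o(J(n))$ in $L^1$.

*Small jumps.* Here $|\Delta U|\le Ch(k)(1+B+id/k)$, and $EB^2\le EB+(EB)^2$. By (2), the predictable quadratic variation of their compensated sum grows at a rate at most
$$Ch(k)^2\big(\lambda(k)+i\kappa(k)+i^2\big).$$
Its value at ζ is thus at most
$$C\big(1+\sup_tU_t\big)\int_0^\zeta h(N_t)\big(r(N_t)+I_t\big)dt=o_P(J(n)^2).$$
Lenglart's inequality completes the proof. ∎

**Proof of Theorem 5(a).** Lemmas 9 and 10 give the claim for $\hat\ell_n$. The difference $\tau_n-\int_0^\zeta\lambda(N_t)dt$ has second moment $E\int_0^\zeta\lambda(N_t)dt\le CJ_\lambda(n)$. So Lemma 9 also gives the claim for $\tau_n$. ∎

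**Proof of Theorem 5(b).** We choose $p_i\in(0,2^{-i}]$ inductively and put
$$\Lambda^{(j)}=\Lambda^*+\sum_{i\le j}p_i\delta_{p_i},\qquad \Lambda=\Lambda^*+\sum_{i\ge1}p_i\delta_{p_i}.$$
Each added atom contributes 1 to $\int p^{-1}\Lambda(dp)$, so Λ is dust-free.

Consider first the $\Lambda^{(j)}$-coalescent. Its measure ν has finite mass $|\nu|$ and is supported away from 0. With $\kappa_\infty=\int p\,\nu(dp)$, we have
$$\kappa(x)=\kappa_\infty-|\nu|/x+O(x^{-2}),\qquad \lambda(x)\to|\nu|.$$
Hence
$$J(n)\sim|\nu|\,\kappa_\infty^{-2}\log n,\qquad J_\lambda(n)\sim|\nu|\,\kappa_\infty^{-1}\log n.$$

By [12, Theorem 1], $\zeta/\log n\to0$ in probability for any coalescent with $\int|\log(1-p)|\,p^{-2}\Lambda(dp)=\infty$. This applies to $\Lambda^{(j)}$. The expected number of mergers before time $\varepsilon\log n$ is at most $|\nu|\varepsilon\log n$. Each merger creates at most one internal branch. That branch has conditional mean length at most $1/\Lambda^{(j)}([0,1])$, since it merges with any given other block at rate $\Lambda^{(j)}([0,1])$. As ε is arbitrary, both $\tau_n$ and $\hat\ell_n$ are $o_P(\log n)$.

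We can therefore choose $n_j>n_{j-1}$ such that, under $\Lambda^{(j)}$,
$$P\Big(\frac{\hat\ell_{n_j}}{J(n_j)}+\frac{\tau_{n_j}}{J_\lambda(n_j)}>\frac1j\Big)<\frac1j.$$
For fixed $n$, the numbers $J(n)$ and $J_\lambda(n)$ depend continuously on the driving measure in total variation. So does the law of the $n$-coalescent, again in total variation, since it is a finite absorbed Markov chain. Hence there is $\varepsilon_j>0$ such that the last display, with $2/j$ in both places, holds for every measure within distance $\varepsilon_j$ of $\Lambda^{(j)}$.

Choose $p_i=2^{-i}\min\{1,\varepsilon_1,\dots,\varepsilon_{i-1}\}$. Then $\|\Lambda-\Lambda^{(j)}\|\le\varepsilon_j$ for every $j$. So under Λ both ratios tend to 0 in probability along $(n_j)$. ∎
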